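\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}

\begin{document}
\begin{center}
{\large\bf Sharp decay estimates for finite-energy weak solutions\\ of the Euler-Poisson two-fluid system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
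We determine the large-time behavior of the damped Euler-Poisson two-fluid system in $\R^d$, $d\ge1$, without assuming smallness or smoothness. The results cover all finite-energy weak solutions for polytropic pressures with exponents above $2d/(d+1)$, and all weak solutions with bounded densities for general pressures. Shocks and vacuum are allowed. For $0<s\le d/2+2$, the energy is $O(t^{-s})$ if and only if one explicit linear function of the data belongs to $\dot B^{-s}_{2,\infty}$, and this range cannot be enlarged. We also find the asymptotic profile of each unknown and the sharp rate of the electric field, which depends on the order of contact of the two pressure laws. For classical solutions, the estimates hold up to the top derivative.
\end{abstract}

\section{Introduction}
In the hydrodynamic description of a semiconductor or a collisional plasma \cite{MRS}, electrons ($a=e$, charge $q_e=-1$) and ions ($a=i$, charge $q_i=1$) have densities $n_a$ and velocities $u_a$, and they interact through the electric field $E$:
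\begin{equation}\label{EP}
\left\{\begin{array}{l}
\partial_tn_a+\dv(n_au_a)=0,\\
m_a\partial_t(n_au_a)+m_a\dv(n_au_a\otimes u_a)+\nabla p_a(n_a)=-q_an_aE-m_an_au_a/\tau_a,\\
\dv E=n_e-n_i,\qquad \operatorname{curl}E=0.
\end{array}\right.
\end{equation}
Here $(t,x)\in[0,\infty)\times\R^d$. The Debye length and the equilibrium density have been scaled to one. The masses $m_a>0$ and the relaxation times $\tau_a>0$ are arbitrary. The two pressures may differ, and they satisfy
$$p_a\in C[0,\infty)\cap C^\infty(0,\infty),\qquad p_a'(n)>0\quad\text{for }n>0.$$
We study the Cauchy problem, and a subscript $0$ denotes initial values.

\subsection{Known results}
In one dimension, entropy solutions were constructed by Natalini \cite{N}, and the large-time behavior of bounded ones was studied by Huang and Li \cite{HL}. For smooth solutions near diffusion waves, the field decays exponentially when the two fluids are identical \cite{GHL,HMW}. Unequal pressures were considered in \cite{DMRS}.

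In $\R^3$, decay rates for small smooth solutions were obtained by Li and Yang \cite{LY}. They were improved by Wu and Wang \cite{WW}, who needed no smallness of the low-frequency norm, and by Wu and Qin \cite{WQ}, who reached the rate $t^{-2}$ for $n_e-n_i$ with identical fluids. See also \cite{TTX}. Peng and Xu \cite{PX} constructed small global solutions in the critical space $B^{5/2}_{2,1}$.

Our starting point is the theorem of Xu and Kawashima \cite{XK} on these solutions, for identical fluids. If $(n_{a0}-1,u_{a0},E_0)$ is small in $B^{5/2}_{2,1}\cap\dot B^{-s}_{2,\infty}$ with $0<s\le3/2$, then the derivatives of order $\ell\le3/2$ decay like $t^{-(s+\ell)/2}$. The velocities and $n_e-n_i$ gain a factor $t^{-1/2}$ when $\ell\le1/2$.

More is known without the Poisson coupling. Following Crin-Barat and Danchin \cite{CD}, Shou, Xu and Zhang \cite{SXZ} characterized the decay of small solutions of partially dissipative systems by a Besov condition on the data. In the $L^2$ setting their range is $s\le d/2$. For small smooth solutions of the damped Euler equations, faster rates are known under stronger $L^1$-type conditions; see Yang and Yang \cite{YY} and the work of Wu and Wang described there.

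The multidimensional decay rates just listed all concern small classical solutions. For the Navier-Stokes equations, by contrast, Wiegner's theorem \cite{W} covers weak solutions of any size, up to the largest possible exponent. Our aim is a theorem of that kind for \eqref{EP}.

\subsection{Reformulation and main results}
Set $\sigma_a=n_a-1$, $j_a=n_au_a$, $\sigma=(\sigma_e,\sigma_i)$, $V=(j_e,j_i,E)$, $U=(\sigma,V)$, and
$$\nu_a=\frac{m_a}{\tau_a},\quad \nu=\nu_e+\nu_i,\quad c_a=p_a'(1),\quad \kappa=\frac{c_e+c_i}{\nu},\quad s_*=\frac d2+2.$$
We write $f(n|\bar n)=f(n)-f(\bar n)-f'(\bar n)(n-\bar n)$. Then \eqref{EP} becomes
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\partial_t\sigma_a+\dv j_a=0,\qquad \dv E=\sigma_e-\sigma_i,\qquad\operatorname{curl}E=0,\\
m_a\partial_tj_a+\nu_aj_a+c_a\nabla\sigma_a+q_aE=N_a(U),
\end{array}\right.
\end{equation}
where $N_a(U)=-\dv\big(m_an_au_a\otimes u_a+p_a(n_a|1)\mathrm{Id}\big)-q_a\sigma_aE$. Since $E$ is irrotational, the total nonlinearity is a divergence:
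\begin{equation}\label{T}
\begin{aligned}
&N_e+N_i=-\nu\dv\mathbb T,\\
&\nu\mathbb T=\sum_a\big(m_an_au_a\otimes u_a+p_a(n_a|1)\mathrm{Id}\big)-E\otimes E+\tfrac12|E|^2\mathrm{Id}.
\end{aligned}
\end{equation}
With $H_a(n)=n\int_1^n(p_a(z)-p_a(1))z^{-2}dz$, the energy is
$$\cE(t)=\int\Big(\sum_a\big(\tfrac12m_an_a|u_a|^2+H_a(n_a)\big)+\tfrac12|E|^2\Big)dx.$$

\begin{defn}
A weak solution is a distributional solution $U$ with $n_a\ge0$ and $\cE(0)<\infty$ which is continuous in $t\ge0$ with values in $\mathcal D'(\R^d)$ and satisfies
\begin{equation}\label{EI}
\cE(t)+\sum_a\nu_a\int_{t_0}^t\!\int n_a|u_a|^2\le\cE(t_0)\qquad(t\ge t_0)
\end{equation}
for all $t_0$ in a set $\mathcal T\subset[0,\infty)$ of full measure containing $0$.
\end{defn}

We always assume one of the following two conditions.
\begin{itemize}
\item[(A1)] The densities are bounded on $[0,\infty)\times\R^d$. We then put $X=L^2$.
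\item[(A2)] Each $p_a$ is convex, and $p_a(n)\approx n^{\gamma_a}$ as $n\to\infty$ with $\gamma_a>2d/(d+1)$. We then put $X=L^1+L^2$.
\end{itemize}
Condition (A2) places no restriction on the solution. In $\R^3$ it includes $\gamma_a=5/3$.

The decay is governed by one scalar function. Put $z_a=m_a\lambda^2+\nu_a\lambda+c_a|\xi|^2$. For $|\xi|\le r_0$, with $r_0\le1$ small, the implicit function theorem gives a real root $\lambda(\xi)=-\kappa|\xi|^2+O(|\xi|^4)$ of the dispersion relation $(1+z_e)(1+z_i)=1$. With this root and $(\omega_e,\omega_i)=(1,1+z_e)$, define the \emph{slow mode} $\Theta$ by
\begin{equation}\label{Theta}
\hat\Theta=\frac{1_{|\xi|\le r_0}}{\nu}\sum_a\omega_a\big((\nu_a+m_a\lambda)\hat\sigma_a-im_a\xi\cdot\hat j_a\big).
\end{equation}
Let $\cI(r)=\|\hat\Theta_0\|_{L^2(|\xi|\le r)}$. For $s>0$, the condition $\Theta_0\in\dot B^{-s}_{2,\infty}$ means exactly that $\cI(r)=O(r^s)$.

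Let $\Lambda$ and $\Lambda_*$ be the Fourier multipliers $|\xi|$ and $\min(1,|\xi|)$. The second one measures derivatives at low frequency and makes sense for discontinuous solutions.

\begin{thm}\label{th1}
Let $U$ be a weak solution and assume (A1) or (A2). Then $\cE(t)\to0$. For $0<s\le s_*$,
$$\cE(t)=O(t^{-s})\quad\Longleftrightarrow\quad\Theta_0\in\dot B^{-s}_{2,\infty}.$$
In that case, for every real $\ell\ge0$ and all $t\ge1$,
\begin{equation}\label{main}
\|\Lambda_*^\ell\sigma\|_X+t^{1/2}\|\Lambda_*^\ell(j_e,j_i,E)\|_X+t\|\Lambda_*^\ell(n_e-n_i)\|_X\ls t^{-\frac{s+\ell}2}.
\end{equation}
\end{thm}

To describe the profiles, put $\mathbb M=0$ if $s<s_*$ and $\mathbb M=\int_0^\infty\!\int\mathbb T\,dx\,dt$ if $s=s_*$. Let $\theta$ be the solution of the heat equation given by
$$\hat\theta(t,\xi)=e^{-\kappa t|\xi|^2}\big(\hat\Theta_0(\xi)-\xi\otimes\xi:\mathbb M\big).$$
Let $\Pi=p_e/\nu_e-p_i/\nu_i$, and let $k\in\{1,2,\dots,\infty\}$ be the order of the first nonzero derivative of $\Pi$ at $1$. Set $s'=s+d/2$ and
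$$\mu=\begin{cases}(k-1)s',&\tau_e=\tau_i,\\ \min\{2,(k-1)s'\},&\tau_e\ne\tau_i,\end{cases}$$
$$\varphi[\theta]=\frac{\nu_e\nu_i}{\nu}\Big(\frac{\Pi^{(k)}(1)}{k!}\theta^k+(\tau_i-\tau_e)\kappa^2\Delta\theta\Big).$$
The first term of $\varphi$ is omitted if $k=\infty$.

\begin{thm}\label{th2}
In the setting of Theorem \ref{th1}, let $\Theta_0\in\dot B^{-s}_{2,\infty}$ with $0<s\le s_*$. For every $\ell\ge0$,
$$\|\Lambda_*^\ell(\sigma_a-\theta)\|_X+t^{1/2}\|\Lambda_*^\ell(j_a+\kappa\nabla\theta)\|_X=o\big(t^{-\frac{s+\ell}2}\big).$$
If $\mu<\infty$, then
$$\|\Lambda_*^\ell(E-\nabla\varphi[\theta])\|_X+t^{1/2}\|\Lambda_*^\ell(n_e-n_i-\Delta\varphi[\theta])\|_X=o\big(t^{-\frac{s+\ell+1+\mu}2}\big).$$
In particular, the bounds for $E$ and $n_e-n_i$ in \eqref{main} improve by the factor $t^{-\mu/2}$. If $\mu=\infty$, both decay faster than any power of $t$.
\end{thm}

For classical solutions, $\Lambda_*$ can be replaced by $\Lambda$.

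\begin{thm}\label{th3}
Let $\varrho\ge d/2+1$. There is $\delta_0>0$ with the following property. Let $(\sigma_a,u_a,E)\in C([0,\infty);B^\varrho_{2,1})$ solve \eqref{EP} with $n_a>0$ and
\begin{equation}\label{lip}
\limsup_{t\to\infty}\|\nabla(n_e,n_i,u_e,u_i)(t)\|_{L^\infty}\le\delta_0.
\end{equation}
Then (A1) holds. For $0\le\ell\le\varrho$, the estimates of Theorems \ref{th1}-\ref{th2} remain true with $\|\Lambda_*^\ell\cdot\|_X$ replaced by $\|\Lambda^\ell\cdot\|_{B^{\varrho-\ell}_{2,1}}$ or, if $\ell>0$, by $\|\cdot\|_{\dot B^\ell_{2,1}}$. One may also replace $j_a$ by $u_a$. All data that are small in $B^\varrho_{2,1}$ generate such a solution.
\end{thm}

These statements are optimal in the following sense.

\begin{cor}\label{cor}
Consider weak solutions under (A1) or (A2).
\begin{itemize}
\item[(i)] Let $0<s<s_*$. Then $\cE(t)\approx t^{-s}$ as $t\to\infty$ if and only if $\cI(r)\approx r^s$ as $r\to0$. In that case the bounds \eqref{main} for $\sigma_a$ and $j_a$ are two-sided for large $t$. If $k=1$, so are those for $E$ and $n_e-n_i$.
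\item[(ii)] Let the pressures be convex, and let $d\ge2$ or $E\equiv0$. If $U_0\ne0$ and $\Theta_0\in\dot B^{-s}_{2,\infty}$ for some $s>s_*$, then $\cE(t)\approx t^{-s_*}$.
\item[(iii)] Whenever $0<s<s_*$ and $\mu<\infty$, the improved rates for $E$ and $n_e-n_i$ are attained by small smooth solutions.
\item[(iv)] The hypothesis $(\sigma_{a0},u_{a0})\in L^2\cap\dot B^{-s}_{2,\infty}$ on the velocity variables implies $\cE(t)=O(t^{-s})$ for $0<s\le d/2+1$. The implication fails for every larger $s$.
\end{itemize}
\end{cor}

\begin{rem}
For $s\le3$, the condition on $\Theta_0$ is equivalent to the same condition on the low frequencies of
$$\Psi_0=\sum_a(\nu_a\sigma_{a0}-m_a\dv j_{a0}),$$
by Lemma \ref{slow}. This is the two-fluid form of the effective quantity of \cite{SXZ}. Nothing beyond $E_0\in L^2$ is required of the field. For example, if $d=3$ and $\sigma_{a0},j_{a0}\in L^1$, the densities decay like $t^{-3/4}$, the currents and the field at least like $t^{-5/4}$, and $n_e-n_i$ at least like $t^{-7/4}$.
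\end{rem}

\begin{rem}
In the setting of \cite{XK}, the range $s\le3/2$ becomes $s\le5/2$ under the hypothesis used there, and $s\le7/2$ under the condition on $\Theta_0$. Both derivative ranges become $\ell\le5/2$. The negative norm need not be small, and $\mu=\infty$. Condition \eqref{lip} is necessary for the conclusion of Theorem \ref{th3} with $\ell=d/2+1$.
\end{rem}

\begin{rem}
We do not construct weak solutions, and we do not treat unbounded densities outside (A2). For large solutions the constants depend on the solution, because they come from a compactness argument. For small ones see Remark \ref{const}.
\end{rem}

The main obstacle is that the equations cannot be differentiated, while \eqref{EI} dissipates only kinetic energy. We compare the solution with its own low-frequency part through the relative energy, as used for relaxation limits in \cite{LT,AT}. The missing potential energy is recovered by a quantitative div-curl estimate, and concentrations are excluded by Serre's compensated integrability \cite{Se}. It follows that the high-frequency part of every weak solution decays faster than any power of $t$. The rates then come from the Fourier splitting of Schonbek and Wiegner \cite{Sc,W}. The form of Corollary \ref{cor}(i) follows \cite{Br,SXZ}, and the obstruction in (ii) is the analogue of that in \cite{MS}.

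Sect.~2 fixes notation and states a compactness lemma. Sect.~3 contains the linear estimates, and Sect.~4 the relative energy argument. The main results are proved in Sect.~5. The Appendix proves the compactness lemma and a commutator estimate.

\section{Preliminary}
We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and $\mathbb Q=\nabla\Delta^{-1}\dv$. Constants never depend on time. The cube in $\R^{1+d}$ with center $z$ and side $2r$ is $Q_r(z)$. The inhomogeneous Littlewood-Paley blocks $\Delta_q$, $q\ge-1$, and the Besov spaces are those of \cite{BCD}.

Fix $K\ge1$, to be chosen in Lemma \ref{coer}. Let $P$ be the multiplier $1_{|\xi|\le K}$, and put
$$P^\perp=1-P,\quad \bar f=Pf,\quad\tilde f=P^\perp f,\quad\bar n_a=1+\bar\sigma_a,\quad\ve(t)=\|\bar U(t)\|_\infty.$$
The operator $P$ maps $L^1+L^2$ boundedly into every $H^m$, and $\|\nabla^m\bar f\|_p\ls\|\bar f\|_p$. We use the Moser inequalities
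\begin{align*}
\|\nabla^m(fg)\|&\ls\|f\|_\infty\|\nabla^mg\|+\|g\|_\infty\|\nabla^mf\|,\\
\|\nabla^mF(f)\|&\ls\|f\|_\infty\|\nabla^mf\|,
\end{align*}
the second for $\|f\|_\infty\le1/2$ and smooth $F$ with $F(0)=F'(0)=0$.

We write $f=O[\alpha]$ if $\|\nabla^\ell f(t)\|=O(t^{-(\alpha+\ell)/2})$ for every integer $\ell\ge0$ and almost all large $t$. The symbols $o[\alpha]$ and $O[\infty]$ are defined in the same way. By the Gagliardo-Nirenberg inequality,
\begin{equation}\label{calc}
\nabla O[\alpha]=O[\alpha+1],\qquad O[\alpha]\,O[\beta]=O[\alpha+\beta+d/2].
\end{equation}
If $f=O[\alpha]$ with $\alpha\ge0$, then $F(f)-F(0)=O[\alpha]$ for $F$ smooth near $0$.

Under (A1), let $M\ge2$ bound the densities and put $\gamma=2$. Under (A2), put $\gamma=\min(2,\gamma_e,\gamma_i)$, and choose $M\ge2$ so that $H_a(n|\bar n)>2$ for $n\ge M$ and $\bar n\in[\frac12,\frac32]$. For such $\bar n$ we have
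\begin{equation}\label{H}
\begin{aligned}
&|p_a(n|\bar n)|\ls H_a(n|\bar n)\approx(n-\bar n)^2\approx(p_a(n)-p_a(\bar n))(n-\bar n)&&(n\le M),\\
&|p_a(n|\bar n)|+|p_a(n)|\ls H_a(n|\bar n)\approx n^{\gamma_a}&&(n>M).
\end{aligned}
\end{equation}
The second line is needed only under (A2).

Since $\gamma>2d/(d+1)$, we have $L^\gamma\subset H^{-1/2}$, and the embedding $H^{1/2}\subset L^{\gamma'}$ is locally compact. Split $\R^d$ into $\{n_a\le M\}$ and $\{n_a>M\}$, and use the Poisson equation and $\cE\le\cE(0)$. This gives
\begin{equation}\label{basic}
\|U\|_X^2+\|E\|_{H^{1/2}}^2+\|\sigma_aE\|_1+\|\mathbb T\|_1\ls\cE.
\end{equation}
Moreover $U$ is bounded in $L^2+L^{2\gamma/(\gamma+1)}$. Hence \eqref{T} holds by mollification, and $\partial_tE=\mathbb Q(j_i-j_e)$. The function $\bar U$ is Lipschitz in time with values in every $H^m$, and functions of this class are admissible test functions.

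\begin{lem}\label{comp}
Let $(n^l,u^l)$ solve, in an open cube $\Omega\subset\R^{1+d}$,
$$\partial_tn^l+\dv(n^lu^l)=0,\qquad m_a\partial_t(n^lu^l)+m_a\dv(n^lu^l\otimes u^l)+\nabla p_a(n^l)=f^l.$$
Suppose that $n^l|u^l|^2\to0$ in $L^1(\Omega)$ and that $H_a(n^l)$ and $f^l$ are bounded in $L^1(\Omega)$. Suppose also that $0\le n^l\le M$, or that $n^l\ge0$ and $p_a$ is as in (A2). Then a subsequence of $n^l$ converges a.e., and along it $n^l$, $p_a(n^l)$ and $H_a(n^l)$ converge in $L^1_{\rm loc}(\Omega)$.
\end{lem}

\section{The linear energy estimates}
The first lemma is the Shizuta-Kawashima estimate \cite{SK,XK}, with a multiplier that also controls the field.

\begin{lem}\label{lyap}
Let $(\varsigma_a,w_a,F)$ have spectrum in $|\xi|\le K$ and solve \eqref{sys} with sources $f_a$ in place of $N_a$. Put $G_a=c_a\nabla\varsigma_a+q_aF$. There are $\beta,c>0$ and a functional $\mathcal L\approx\|(\varsigma,w,F)\|^2$ such that
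$$\frac d{dt}\mathcal L+c\|(\nabla\varsigma,w,F)\|^2\le\sum_a\langle f_a,w_a+\beta c_a^{-1}G_a\rangle.$$
\end{lem}
\begin{proof}
Take
$$\mathcal L=\tfrac12\|F\|^2+\sum_a\Big(\tfrac12c_a\|\varsigma_a\|^2+\tfrac12m_a\|w_a\|^2+\beta m_ac_a^{-1}\langle w_a,G_a\rangle\Big).$$
Apart from the sources, the terms without $\beta$ have derivative $-\sum\nu_a\|w_a\|^2$. Since $\|\partial_tG_a\|\ls\|w\|$, the other terms contribute at most $-\frac\beta2\sum c_a^{-1}\|G_a\|^2+C\beta\|w\|^2$. The Poisson equation gives
$$\sum_ac_a^{-1}\|G_a\|^2=\sum_ac_a\|\nabla\varsigma_a\|^2+2\|\dv F\|^2+(c_e^{-1}+c_i^{-1})\|F\|^2.$$
It remains to take $\beta$ small.
\end{proof}

Next consider, for one or two species, the system
$$m_a\partial_tw_a+\nu_aw_a+q_aF=0,\qquad\partial_tF=\mathbb Q\sum_aq_aw_a.$$
We write it as $\partial_ty+\cA y=0$, where $y=(w,F)\in L^2$ and $F=\mathbb QF$. The operator $\cA$ is bounded and commutes with derivatives.

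\begin{lem}\label{damp}
There is an equivalent inner product in which $\langle\cA y,y\rangle\ge c\|y\|^2$. If $y$ is smooth in $x$ and $\partial_ty+\cA y=f+g$, with $\partial_tf=O[\alpha]$ and $g=O[\alpha]$, then $y-\cA^{-1}f$ and $\partial_ty$ are $O[\alpha]$.
\end{lem}
\begin{proof}
For the first claim, differentiate $\|F\|^2+\sum m_a(\|w_a\|^2+\beta q_a\langle w_a,F\rangle)$ with $\beta$ small. The function $y_1=y-\cA^{-1}f$ solves $\partial_ty_1+\cA y_1=g-\cA^{-1}\partial_tf$. So $y_1=O[\alpha]$ by Duhamel's formula, and $\partial_ty=g-\cA y_1=O[\alpha]$.
\end{proof}

Finally, the slow mode diagonalizes the linear part and sees the nonlinearity only through two derivatives.

\begin{lem}\label{slow}
If $r_0$ is small, every weak solution satisfies, for $|\xi|\le r_0$,
\begin{gather}
|\hat\sigma_a-\hat\Theta|\ls|\xi|^2|\hat\Theta|+|\xi||\hat V|,\qquad|\nu\hat\Theta_0-\hat\Psi_0|\ls|\xi|^2|\hat\Theta_0|+|\xi|^3|\hat V_0|,\label{close}\\
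\partial_t\hat\Theta-\lambda\hat\Theta=-\xi\otimes\xi:\hat{\mathbb T}+O(|\xi|^3\cE).\label{sloweq}
\end{gather}
Consequently, for $r\le r_0$,
\begin{equation}\label{duh}
\|\hat\Theta(t)-e^{\lambda t}\hat\Theta_0\|_{L^2(|\xi|\le r)}\ls r^{s_*}\int_0^t\cE.
\end{equation}
\end{lem}
\begin{proof}
We have $\lambda,z_a=O(|\xi|^2)$ and $|\hat\sigma_e-\hat\sigma_i|\le|\xi||\hat E|$, which gives \eqref{close}. Let $a'$ be the species other than $a$. By \eqref{sys},
$$m_a\partial_t^2\hat\sigma_a+\nu_a\partial_t\hat\sigma_a+c_a|\xi|^2\hat\sigma_a+\hat\sigma_a-\hat\sigma_{a'}=-i\xi\cdot\hat N_a.$$
Since $\partial_t\hat\sigma_a=-i\xi\cdot\hat j_a$, it follows that
$$\nu(\partial_t-\lambda)\hat\Theta=\sum_a\omega_a\big(-i\xi\cdot\hat N_a-(1+z_a)\hat\sigma_a+\hat\sigma_{a'}\big)=-i\xi\cdot(\hat N_e+\hat N_i+z_e\hat N_i).$$
The linear terms cancel by the dispersion relation. Now \eqref{T} and $|\hat N_i|+|\hat{\mathbb T}|\ls\cE$ give \eqref{sloweq}. Since $\lambda\le0$, \eqref{duh} follows.
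\end{proof}

\section{Localized relative energy approaches}
Throughout this section $U$ is a weak solution under (A1) or (A2). Lemma \ref{relax} shows that $\ve(t)\le1/2$ for large $t$. For such $t$, put $b_a=\bar j_a/\bar n_a$, $v_a=u_a-b_a$, and
\begin{gather*}
Y=\sum_a\int\big(\tfrac12m_an_a|v_a|^2+H_a(n_a|\bar n_a)\big)+\tfrac12\|\tilde E\|^2,\\
\cK=\sum_a\int n_a|v_a|^2,\qquad\cZ=\sum_a\int_{n_a>M}H_a(n_a|\bar n_a),\\
\cF_\ell=\|\nabla^\ell\bar U\|^2+Y,\qquad\cD_\ell=\|\nabla^\ell(\nabla\bar\sigma,\bar V)\|^2+Y.
\end{gather*}
Note that $\tilde j_a=n_av_a+\tilde\sigma_ab_a$. As in \eqref{basic}, we obtain
\begin{equation}\label{rel}
\|\tilde U\|_X^2+\|\tilde E\|_{H^{1/2}}^2+\|\tilde\sigma_a\tilde E\|_1\ls Y,\qquad\cF_0\approx\cE,\qquad\cF_{\ell+1}\ls\cD_\ell.
\end{equation}
The constant in $\|\tilde E\|^2_{H^{1/2}}\ls Y$ does not depend on $K$. Let $\cE^*(t)=\sup_{\tau\ge t}\cE(\tau)$. The goal of the section is the following smoothing estimate, which needs no low-frequency hypothesis.

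\begin{prop}\label{smooth}
There is $K\ge1$ such that, for every integer $\ell\ge0$ and all large $t$,
$$\|\nabla^\ell\bar\sigma(t)\|^2+t\|\nabla^\ell\bar V(t)\|^2+Y(t)\ls t^{-\ell}\cE^*(t/4).$$
\end{prop}

We prepare the proof with four lemmas.

\begin{lem}[Local relaxation]\label{relax}
For every $K$, as $t\to\infty$, we have $\ve(t)\to0$ and
$$\sup_x\iint_{Q_1(t,x)}\big(H_a(n_a)+n_a|u_a|^2+n_a|E|+|E|^2\big)\to0.$$
\end{lem}
\begin{proof}
Take $t_l\to\infty$ and $x_l\in\R^d$, and let $U^l=U(t_l+\cdot,x_l+\cdot)$ for $|t|\le2$. This sequence is bounded in $L^2+L^{2\gamma/(\gamma+1)}$ and equi-Lipschitz in time in a negative Sobolev space. So a subsequence converges weakly, uniformly in $t$. By \eqref{basic}, $E^l$ converges strongly in $L^{\gamma'}_{\rm loc}$, uniformly in $t$. By \eqref{EI}, $n_a^l|u_a^l|^2\to0$ in $L^1_{t,x}$. Lemma \ref{comp} applies, and the limit, denoted again by $U$, is a stationary state of finite energy:
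$$j_a=0,\qquad\nabla p_a(n_a)=-q_an_aE,\qquad\dv E=n_e-n_i.$$

For $0<\eta<1$ let $g_a=\min(\max(n_a,\eta),1/\eta)-1$. This is a nondecreasing Lipschitz function of $p_a(n_a)$. Therefore $g_a\in H^1\cap L^\infty$ and $\nabla g_a=-q_a\alpha_aE$ with a bounded function $\alpha_a\ge0$. Thus
$$\|g_e-g_i\|^2\le\int(n_e-n_i)(g_e-g_i)=-\int(\alpha_e+\alpha_i)|E|^2\le0.$$
Letting $\eta\to0$ gives $n_e=n_i$. Then $E=0$, and so $n_a=1$. The limit is zero, which proves the second claim. It also proves the first, because $\bar U(t_l,x_l)$ is the pairing of $U^l(0)$ with a fixed function in $L^2\cap L^\infty$.
\end{proof}

We record some bounds for the nonlinearity, dropping the index $a$. Let $S=m(nv\otimes b+nb\otimes v+\tilde\sigma b\otimes b)$. Then
\begin{align*}
N(\bar U)-N(U)={}&\dv\big(mnv\otimes v+p(n|\bar n)\mathrm{Id}\big)+q\tilde\sigma\tilde E\\
&+\dv\big(S+(p'(\bar n)-p'(1))\tilde\sigma\,\mathrm{Id}\big)+q(\bar\sigma\tilde E+\tilde\sigma\bar E).
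\end{align*}
Up to the divergence, the terms on the first line are $O(Y)$ in $L^1$, and those on the second are $O(\ve Y^{1/2})$ in $X$. So for $\psi=P\psi$,
\begin{equation}\label{N1}
|\langle N(U)-N(\bar U),\psi\rangle|\ls Y\|\psi\|_\infty+\ve Y^{1/2}\|\psi\|\ls Y^{1/2}\|\psi\|.
\end{equation}
The Moser and Bernstein inequalities give, for every integer $\ell\ge0$,
\begin{gather}
\|\nabla^\ell N(\bar U)\|\ls\ve\|\nabla^{\ell+1}\bar U\|+\ve\|\nabla^\ell\bar E\|+1_{\ell\ge1}\|\bar E\|\,\|\nabla^\ell\bar\sigma\|,\label{N2}\\
\|P^\perp N(\bar U)\|_{H^m}\ls\|\nabla^{\ell+1}N(\bar U)\|_{H^m}\ls\ve\|\nabla^{\ell+1}\bar U\|\qquad(m\ge0).\label{N3}
\end{gather}
The function $\bar U$ solves \eqref{sys} with right-hand side $N_a(\bar U)+R_a$, where
\begin{equation}\label{R}
R_a=P\big(N_a(U)-N_a(\bar U)\big)-P^\perp N_a(\bar U).
\end{equation}

Below, $I=[t_1,t_2]$ is any bounded interval with $t_1$ large. The constants do not depend on $I$.

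\begin{lem}[Energy inequality]\label{ener}
If $t_1\in\mathcal T$, then
$$\sup_I\cF_\ell+\int_I\big(\cK+\|\nabla^\ell(\nabla\bar\sigma,\bar V)\|^2\big)\ls\cF_\ell(t_1)+\int_I\big(\ve\cD_\ell+1_{\ell\ge1}\|\bar E\|^2\cF_\ell\big).$$
\end{lem}
\begin{proof}
\underline{\emph{High frequencies.}} We have $\partial_t\bar n_a+\dv(\bar n_ab_a)=0$ and
$$m_a(\partial_tb_a+b_a\cdot\nabla b_a)+\nabla H_a'(\bar n_a)+q_a\bar E+\nu_ab_a=R_a/\bar n_a.$$
The difference $Y-\cE$ is affine in $U$. Test the momentum equations with $b_a$, the continuity equations with $\frac12m_a|b_a|^2-H_a'(\bar n_a)$, and $\partial_tE=\mathbb Q(j_i-j_e)$ with $\bar E$. Combining the results with \eqref{EI} gives, for $t\in I$, the relative energy inequality
\begin{align*}
Y(t)+\sum_a\nu_a\int_{t_1}^t\!\int n_a|v_a|^2\le{}&Y(t_1)-\sum_a\int_{t_1}^t\!\int\Big(m_an_av_a\otimes v_a:\nabla b_a\\
&+p_a(n_a|\bar n_a)\dv b_a-q_a\tilde\sigma_ab_a\cdot\tilde E+\frac{n_av_a}{\bar n_a}\cdot R_a\Big).
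\end{align*}
The first three spatial integrals on the right are $O(\ve Y)$.

For the last one, $n_av_a/\bar n_a$ equals $\tilde j_a$ plus a term of size $O(\ve Y^{1/2})$ in $X$. Since $P\tilde j_a=0$, \eqref{N1} shows that the first part of $R_a$ contributes $O(\ve Y)$. By \eqref{N3}, the second part contributes $O(\ve\cD_\ell)$.

\underline{\emph{Low frequencies.}} Apply Lemma \ref{lyap} to $\partial^\alpha\bar U$ for $|\alpha|=\ell$, with $f_a=\partial^\alpha PN_a(U)$. The function $\psi=w_a+\beta c_a^{-1}G_a$ satisfies $\|\psi\|_\infty\ls\ve$ and $\|\psi\|\ls\|\nabla^\ell(\nabla\bar\sigma,\bar V)\|$. By \eqref{N1} and \eqref{N2},
$$|\langle f_a,\psi\rangle|\ls\ve\cD_\ell+1_{\ell\ge1}\|\bar E\|\,\cF_\ell^{1/2}\|\psi\|.$$
Use Young's inequality, integrate in time, and add the two estimates.
\end{proof}

It remains to bound $\int_IY$. We begin with the region of large density, which is empty under (A1).

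\begin{lem}[No concentration]\label{conc}
For every $K$ and $\delta>0$, if $t_1$ is large enough, then
$$\int_I\cZ\le\delta\int_IY+C_\delta\int_I\cK+C\sup_IY.$$
\end{lem}
\begin{proof}
Assume (A2). For $L\ge1$ let
$$e_L=|\tilde E|^2+\sum_a\big(H_a(n_a|\bar n_a)+|\tilde\sigma_a||\tilde E|+Ln_a|v_a|^2\big).$$
By \eqref{rel}, $\int e_L\,dx\le CY+L\cK$. Write $(f)_Q$ for the average of $f$ over $Q$. We claim that there are $L$ and $r_1\le1$ such that, for $r\le r_1$ and cubes centered at large times,
\begin{equation}\label{claim}
(e_L)_{Q_{2r}}\le1\quad\Longrightarrow\quad\big(H_a(n_a|\bar n_a)1_{n_a>M}\big)_{Q_r}\le\delta.
\end{equation}

Otherwise there are counterexamples with $L\to\infty$, $r\to0$ and $t\to\infty$. Rescale time and space by $r$. Because $\ve\to0$, the rescaled kinetic energy tends to zero in $L^1(Q_2)$. The averages of $|j_a|+n_a|E|$ are bounded, so the rescaled force $-r(\nu_aj_a+q_an_aE)$ also tends to zero in $L^1(Q_2)$. By Lemma \ref{comp}, the densities converge along a subsequence to some $n$ with $\partial_tn=0$ and $\nabla p_a(n)=0$. Hence $n$ is constant. Fatou's lemma gives $H_a(n)\le1$, so $n<M$. Since $H_a(n_a)$ converges in $L^1(Q_1)$, the average on the right of \eqref{claim} tends to zero. This contradiction proves the claim.

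By Lemma \ref{relax}, for large $t_1$ we have $(e_L)_{Q_r}<1$ whenever $r_1/10\le r\le r_1$ and the center lies in $t\ge t_1$. Let $z$ be a Lebesgue point of $e_L$ with $n_a(z)>M$ and with time coordinate in $[t_1+1,t_2-1]$. Then $e_L(z)>2$. So there is a largest $r\le r_1$ with $(e_L)_{Q_r(z)}=1$. It satisfies $r<r_1/10$ and $(e_L)_{Q_{10r}(z)}\le1$.

Vitali's lemma selects disjoint cubes among these whose fivefold enlargements cover all such points. Apply \eqref{claim} to the enlarged cubes and sum. This gives
$$\int_{t_1+1}^{t_2-1}\cZ\le2\cdot5^{d+1}\delta\int_I(CY+L\cK).$$
The two end intervals contribute at most $2\sup_IY$. Renaming $\delta$ ends the proof.
\end{proof}

\begin{lem}[Dissipation of the relative energy]\label{coer}
There is $K\ge1$, independent of $\ell$, such that for large $t_1$
$$\int_IY\ls\sup_IY+\int_I(\cK+\ve^2\cD_\ell).$$
\end{lem}
\begin{proof}
We may assume $t_2-t_1>2$. In this proof $C_0$ denotes constants independent of $K$, and $\|\cdot\|_{p;t,x}$ is the norm of $L^p(\R^{1+d})$. Choose $\chi(t)\in[0,1]$ supported in $I$, equal to one on $[t_1+1,t_2-1]$, with $|\chi'|\le1$. Fix a species, drop its index, and put
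$$h=\chi\tilde\sigma1_{n\le M},\qquad g=\chi\,(p(n)-p(\bar n))1_{n\le M}.$$
By \eqref{H}, $|h|\le C_0$, $|g|\le C_0|h|$ and $h^2\le C_0gh$.

\underline{\emph{Step 1: a div-curl identity.}} Let $\cG=(1-\partial_t^2-\Delta)^{-1}$, $w_1=\partial_t^2\cG P^\perp h$ and $w_2=\Delta\cG P^\perp g$. Then
$$\iint gh=\iint g\,(Ph+\cG P^\perp h-w_1)-\iint hw_2.$$
Since $P\tilde\sigma=0$, we have $Ph=-P(\chi\tilde\sigma1_{n>M})$, and so $\|Ph\|_{2;t,x}^2\ls\int_I\cZ$. Also $\cG P^\perp$ has norm at most $K^{-2}$ on $L^2$. For large $K$ it follows that
\begin{equation}\label{h}
\|h\|_{2;t,x}^2\le C_0\big(\|w_1\|_{2;t,x}^2+\|w_2\|_{2;t,x}^2\big)+C\int_I\cZ.
\end{equation}

\underline{\emph{Step 2: use of the equations.}} Applying $P^\perp$ to \eqref{EP} gives $\partial_t\tilde\sigma=-\dv\tilde j$ and
\begin{align*}
P^\perp\nabla(p(n)-p(\bar n))={}&-m\partial_t\tilde j-\nu\tilde j+P^\perp N(\bar U)\\
&-P^\perp\big(\dv(mnv\otimes v+S)+q(n\tilde E+\tilde\sigma\bar E)\big).
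\end{align*}
Multiply both equations by $\chi$ and insert them in $w_1$ and $w_2$. Split each of the functions
$$\tilde\sigma,\quad p(n)-p(\bar n),\quad\tilde j,\quad S,\quad n\tilde E+\tilde\sigma\bar E$$
into its parts on $\{n\le M\}$ and $\{n>M\}$. Each $w\in\{w_1,w_2\}$ then takes the form
$$w=B+\sum_lT_lP^\perp\phi_l.$$
Here the sum is finite and each $T_l$ is a first or second space-time derivative of $\cG$. The $\phi_l$ are $\chi nv\otimes v$ and the parts on $\{n>M\}$, multiplied by $\chi$ or $\chi'$.

On $\{n>M\}$ we have
$$\int\big(n+|p(n)|+n|v|\big)\ls\cZ+\cK,\qquad\int n|\tilde E|\ls\cZ^{1/\gamma}\|\tilde E\|_{\gamma'}\ls(\cZ Y)^{1/2}.$$
Hence $\|\phi_l(t)\|_1\ls\cK+(\cZ Y)^{1/2}\ls1$ on $I$.

The term $B$ collects $P^\perp N(\bar U)$ and the parts on $\{n\le M\}$. On that set, $\tilde j$, $S$ and $\tilde\sigma\bar E$ have squared $L^2$ norm $O(\cK+\ve^2Y)$. The term $n\tilde E$ is acted on by $\dv\cG P^\perp$, which has norm at most $K^{-1}$. With \eqref{N3} we get
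\begin{equation}\label{B}
\|B\|_{2;t,x}^2\le C_0K^{-2}\int_IY+C\sup_IY+C\int_I(\cK+\ve^2\cD_\ell).
\end{equation}

\underline{\emph{Step 3: the $L^1$ terms.}} Let $A=\sum T_l\phi_l$ and $\Phi=\sum\|\phi_l\|_{1;t,x}$, so that $w=A-PA+B$. We have
$$\|PA\|_{2;t,x}^2\ls\sum_l\int_I\|\phi_l(t)\|_1^2\,dt\ls\Phi.$$
In particular $A\in L^2$. The $T_l$ are Mikhlin multipliers on $\R^{1+d}$, so they are bounded on $L^4$ and of weak type $(1,1)$. Mollifying the $\phi_l$ and passing to the limit gives $|\{|A|>y\}|\ls\Phi/y$. Therefore $\iint\min(|A|,L)^2\ls L\Phi$.

On the other hand, $g$ and $h$ are bounded, and $\|Pf\|_4\ls\|f\|$. Since $Y$ is bounded, this yields $\|w\|_{4;t,x}^4\ls\int_IY$. For $L\ge1$ we conclude that
\begin{equation}\label{w}
\begin{aligned}
\|w\|_{2;t,x}^2&\le\iint\min(|w|,L)^2+L^{-2}\|w\|_{4;t,x}^4\\
&\le CL\Phi+3\|B\|_{2;t,x}^2+CL^{-2}\int_IY.
\end{aligned}
\end{equation}

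\underline{\emph{Step 4: absorption.}} By \eqref{rel}, $\|\tilde E\|^2\le C_0K^{-1}Y$. Also
$$Y\le C_0\Big(\cK+\cZ+\|\tilde E\|^2+\sum_a\|\tilde\sigma_a1_{n_a\le M}\|^2\Big).$$
Combining these with \eqref{h}-\eqref{w} for both species gives
$$\int_IY\le\Big(\frac{C_0}K+\frac C{L^2}\Big)\int_IY+C\sup_IY+CL\int_I\big(\cK+(\cZ Y)^{1/2}+\ve^2\cD_\ell\big).$$
Choose $K$ and then $L$ so that the first term is absorbed. Finally, apply Young's inequality to $(\cZ Y)^{1/2}$ and use Lemma \ref{conc} with $\delta$ small.
\end{proof}

\noindent\textbf{\emph{The proof of Proposition \ref{smooth}.}}
Lemmas \ref{ener} and \ref{coer}, together with $\ve\to0$, give for large $t_1\in\mathcal T$
\begin{equation}\label{unif}
\sup_{t\ge t_1}\cF_\ell(t)+\int_{t_1}^\infty\cD_\ell\ls\cF_\ell(t_1).
\end{equation}
Indeed, this is immediate for $\ell=0$. That case shows $\int^\infty\|\bar E\|^2dt<\infty$, so for $\ell\ge1$ the term $\int_I\|\bar E\|^2\cF_\ell$ is absorbed too.

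Let $t$ be large and $\ell\ge1$. Pick $t^0\in\mathcal T\cap[t/2,3t/4]$. By \eqref{unif} and $\cF_{m+1}\ls\cD_m$, we can successively choose $t^{m+1}\in\mathcal T\cap[t^m,t^m+t/(4\ell)]$ with $\cF_{m+1}(t^{m+1})\ls t^{-1}\cF_m(t^m)$. Since $t^\ell\le t$ and $\cF_0\approx\cE$, we obtain
\begin{equation}\label{hier}
\cF_\ell(t)\ls t^{-\ell}\cE^*(t/2).
\end{equation}
This also holds for $\ell=0$.

To gain the extra factor for $\bar V$, write
\begin{equation}\label{Veq}
\partial_t\bar V+\cA\bar V=\big(m_a^{-1}(PN_a(U)-c_a\nabla\bar\sigma_a),\,0\big).
\end{equation}
Use the norm of Lemma \ref{damp} and the bounds \eqref{N1}-\eqref{N2}, and absorb $\ve\|\nabla^\ell\bar E\|$. This gives
$$\frac d{dt}\|\nabla^\ell\bar V\|+c\|\nabla^\ell\bar V\|\ls\cF_{\ell+1}^{1/2}+1_{\ell\ge1}\|\bar E\|\,\cF_\ell^{1/2}.$$
Integrate over $[t/2,t]$ and use \eqref{hier}. For $\ell=0$ we get $\|\bar V(t)\|^2\ls t^{-1}\cE^*(t/4)$. In particular $\|\bar E\|\ls t^{-1/2}$, and the same integration then handles $\ell\ge1$.\qed

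\section{The decay estimates and their optimality}

\noindent\textbf{\emph{The proof of Theorem \ref{th1}.}}
By \eqref{rel} and \eqref{close}, for $r\le r_0$,
$$\cE\ls\|\hat\Theta\|^2_{L^2(|\xi|\le r)}+r^{-2}\cD_0.$$
Proposition \ref{smooth} gives $\cD_0(t)\ls t^{-1}\cE^*(t/4)$. Take $r=Rt^{-1/2}$ and use \eqref{duh}. For large $t$,
\begin{equation}\label{split}
\cE(t)\le C\Big(\cI(Rt^{-1/2})^2+R^{2s_*}t^{-s_*}\Big(\int_0^t\cE\Big)^2+R^{-2}\cE^*(t/4)\Big),
\end{equation}
with $C$ independent of $R$. Fix $R$ so that $CR^{-2}4^{s_*}\le1/2$. Since $\cE$ is bounded, the first two terms tend to zero. Taking the upper limit gives $\cE(t)\to0$.

Suppose that $\cI(r)\ls r^s$ and that $\cE=O(t^{-\alpha})$ for some $\alpha\ge0$, $\alpha\ne1$. Put
$$\alpha'=\min\big\{s,\ d/2+2\min(\alpha,1)\big\}.$$
Then \eqref{split} gives $\cE^*(t)\le Ct^{-\alpha'}+\frac124^{-s_*}\cE^*(t/4)$, and iteration yields $\cE=O(t^{-\alpha'})$. Starting from $\alpha=0$, we reach the exponent $s$ in finitely many steps. If the value $1$ occurs on the way, we continue from $3/4$.

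Conversely, let $\cE=O(t^{-s})$. Considering $s<1$, $s=1$ and $s>1$ separately, we find
\begin{equation}\label{err}
t^{-s_*/2}\int_0^t\cE=\begin{cases}o(t^{-s/2}),&s<s_*,\\O(t^{-s/2}),&s=s_*.\end{cases}
\end{equation}
For $t=r^{-2}$ and $|\xi|\le r$ we have $e^{\lambda t}\approx1$. So \eqref{duh} gives $\cI(r)\ls\cE(t)^{1/2}+r^s\ls r^s$.

In this situation Proposition \ref{smooth} states that
\begin{equation}\label{orders}
\bar\sigma=O[s],\qquad\bar V=O[s+1],\qquad\|\tilde U\|_X\ls Y^{1/2}=O(t^{-\infty}).
\end{equation}
Moreover $\bar\sigma_e-\bar\sigma_i=\dv\bar E=O[s+2]$. Since $\|\Lambda_*^\ell f\|_X\le\|\Lambda^\ell\bar f\|+\|\tilde f\|_X$, interpolation in $\ell$ gives \eqref{main}.\qed

\medskip
\noindent\textbf{\emph{The proof of Theorem \ref{th2}.}}
By \eqref{orders} it is enough to treat $\bar U$.

\underline{\emph{Step 1: the densities.}} We show that $\bar\sigma_a-\theta=o[s]$. Both functions are $O[s]$, so by interpolation it suffices to estimate the $L^2$ norm. The frequencies $|\xi|\ge Rt^{-1/2}$ contribute at most $CR^{-1}t^{-s/2}$.

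On $|\xi|\le Rt^{-1/2}$, we may replace $\hat\sigma_a$ by $\hat\Theta$, by \eqref{close}, and $e^{\lambda t}\hat\Theta_0$ by $e^{-\kappa t|\xi|^2}\hat\Theta_0$. The errors are $o(t^{-s/2})$. If $s<s_*$, then \eqref{duh} and \eqref{err} show that the Duhamel term is $o(t^{-s/2})$ as well. If $s=s_*$, then $\cE\in L^1_t$ and $\mathbb T\in L^1_{t,x}$. Dominated convergence gives
$$\int_0^te^{\lambda(t-\tau)}\hat{\mathbb T}(\tau,\xi)\,d\tau=e^{-\kappa t|\xi|^2}\mathbb M+o(1),$$
uniformly for $|\xi|\le Rt^{-1/2}$. Together with \eqref{sloweq}, this produces the extra term in $\theta$. Now let $R\to\infty$.

\underline{\emph{Step 2: Darcy's law.}} For the rest of the proof we drop the bars and put $\eta=\min(2,s')$ and $\nu_*=\nu_e\nu_i/\nu$. By \eqref{N1} and \eqref{N3}, the residual \eqref{R} is $O[\infty]$. So \eqref{Veq} reads
$$\partial_tV+\cA V=f+O[\infty],\qquad f=\big(m_a^{-1}(N_a(U)-c_a\nabla\sigma_a),0\big).$$
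We know that $\partial_t\sigma=O[s+2]$ and $\partial_tV=O[s+1]$. If $\partial_tV=O[\alpha]$, then \eqref{calc} gives $\partial_tf=O[\min(s+3,\alpha+s')]$, and Lemma \ref{damp} gives the same order for $\partial_tV$. After finitely many steps, $\partial_tV=O[s+3]$.

Let $V^\sharp=(-\kappa,-\kappa,\nu_*\Pi'(1))\nabla\sigma_i$. It satisfies $\cA V^\sharp=(-m_a^{-1}c_a\nabla\sigma_i,0)$. Hence $V-V^\sharp$ solves the damped system with a source $f^\sharp+O[\infty]$, where $f^\sharp$ is a linear combination of $N_a(U)$, $\nabla\dv E$ and $\nabla\dv j_i$. By \eqref{calc}, $f^\sharp=O[s+1+\eta]$ and $\partial_tf^\sharp=O[s+3+\eta]$. Lemma \ref{damp} yields
$$V-V^\sharp=O[s+1+\eta],\qquad\partial_t(V-V^\sharp)=O[s+3+\eta].$$
With Step 1, the first relation gives the profile of $j_a$. Using $\partial_t\sigma_i=-\dv j_i$, the two relations also give
\begin{equation}\label{acc}
D:=\partial_tj_i+\dv(j_i\otimes j_i/n_i)=-\kappa^2\nabla\Delta\sigma_i+O[s+3+\eta].
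\end{equation}

\underline{\emph{Step 3: the field.}} Divide each momentum equation by $\nu_a$ and subtract. For $J=j_e-j_i$ we get $\partial_tE=-\mathbb QJ$ and
$$\tau_e\partial_tJ+J-\nu_*^{-1}E=-\nabla\Pi(n_i)+(\tau_i-\tau_e)D+g+O[\infty],$$
where
$$g=\Big(\frac{\sigma_e}{\nu_e}+\frac{\sigma_i}{\nu_i}\Big)E-\frac{\nabla(p_e(n_e)-p_e(n_i))}{\nu_e}-\tau_e\dv\Big(\frac{j_e\otimes j_e}{n_e}-\frac{j_i\otimes j_i}{n_i}\Big).$$
Since $n_e-n_i=\dv E$, the bound $(J,E)=O[\alpha]$ implies $g=O[\alpha+\eta]$.

Let $\mu<\infty$. By Taylor's formula and \eqref{acc},
$$-\nabla\Pi(n_i)+(\tau_i-\tau_e)D=-\nu_*^{-1}\nabla\varphi[\sigma_i]+O[s+1+\mu+\eta].$$
Also $\nabla\varphi[\sigma_i]=O[s+1+\mu]$ and $\partial_t\nabla\varphi[\sigma_i]=O[s+3+\mu]$. Apply Lemma \ref{damp} with one species. It shows that $(J,E)=O[\alpha]$ implies
$$(J,\,E-\nabla\varphi[\sigma_i])=O[\min(\alpha,s+1+\mu)+\eta].$$
Starting from $\alpha=s+1$, we reach $E-\nabla\varphi[\sigma_i]=O[s+1+\mu+\eta]$. Step 1 gives $\varphi[\sigma_i]-\varphi[\theta]=o[s+\mu]$. This proves the claim for $E$, and taking the divergence proves it for $n_e-n_i$.

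If $\mu=\infty$, then $\tau_e=\tau_i$ and $\nabla\Pi(n_i)=O[\infty]$. The same iteration gives $E=O[\infty]$.\qed

\medskip
\noindent\textbf{\emph{The proof of Theorem \ref{th3}.}}
The solution conserves the energy balance, so \eqref{EI} holds. The energy bound and the Lipschitz bound give (A1). By Theorem \ref{th1}, $\cE\to0$, and with \eqref{lip} this implies $\|(\sigma_a,u_a)\|_{L^2\cap L^\infty}\to0$.

Let $\mathfrak c_a(n)=(p_a'(n)/m_a)^{1/2}$, $\zeta_a=\int_1^{n_a}\mathfrak c_a(z)z^{-1}dz$ and $W=(\zeta_a,u_a)_{a=e,i}$. Then
\begin{equation}\label{sym}
\left\{\begin{array}{l}
\partial_t\zeta_a+u_a\cdot\nabla\zeta_a+\mathfrak c_a\dv u_a=0,\\
\partial_tu_a+u_a\cdot\nabla u_a+\mathfrak c_a\nabla\zeta_a+u_a/\tau_a=-q_aE/m_a.
\end{array}\right.
\end{equation}
For large $t$ we have $\|W\|\le1$ and $\|W\|_{W^{1,\infty}}\ls\delta_0$. For $q\ge4$ and small $\beta$ set
$$L_q^2=\|\Delta_qW\|^2+\beta2^{-2q}\sum_a\langle\Delta_qu_a,\nabla\Delta_q\zeta_a\rangle\approx\|\Delta_qW\|^2.$$
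Apply $\Delta_q$ to \eqref{sym}. The friction dissipates $\|\Delta_qu_a\|^2$, and the cross term dissipates $\beta2^{-2q}\int\mathfrak c_a|\nabla\Delta_q\zeta_a|^2$ at the cost of $C\beta\|\Delta_qu_a\|^2$. The transport terms and the derivatives of the coefficients contribute $O(\delta_0L_q^2)$. The commutators are bounded by Lemma \ref{commut}, and $\|\Delta_qE\|\ls2^{-q}\|\Delta_q\sigma\|$. Therefore
$$\frac d{dt}L_q+cL_q\ls\delta_0\sum_{q'\ge q-4}\|\Delta_{q'}(W,\mathfrak c_e,\mathfrak c_i)\|+2^{-q}\|\Delta_q\sigma\|.$$

Put $\|f\|_h=\sum_{q\ge0}2^{q\varrho}\|\Delta_qf\|$. For smooth $F$ and every integer $m>\varrho$,
\begin{equation}\label{compo}
\|F(W)\|_h\le C\|W\|_h+C_m\|\Lambda_*^mW\|.
\end{equation}
Indeed, the product and composition estimates in $B^\varrho_{2,1}$ \cite{BCD} bound $F(W)-F(\Delta_{-1}W)$ by the first term. Moser's inequality bounds $\|F(\Delta_{-1}W)\|_h\ls\|\nabla^mF(\Delta_{-1}W)\|$ by the second.

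Let $\mathcal H=\sum_{q\ge q_0}2^{q\varrho}L_q$. Sum the block estimates and use \eqref{compo}. If $\delta_0$ is small and $q_0$ is large, independently of $m$, we obtain
\begin{equation}\label{high}
\frac d{dt}\mathcal H+\frac c2\mathcal H\le C_m\|\Lambda_*^mW\|.
\end{equation}
Now $W=W(\bar U)+O(|\tilde U|)$, so Proposition \ref{smooth} gives $\|\Lambda_*^mW\|=O(t^{-m/2})$ for every $m$. Hence $\|(W,U)\|_h=O(t^{-\infty})$. The same is true of $\|\theta\|_h$ and of the $h$-norms of the other profiles.

The stated estimates now follow from
\begin{align*}
\|\Lambda^\ell f\|_{B^{\varrho-\ell}_{2,1}}&\ls\|\Lambda_*^\ell f\|+\|f\|_h,\\
\|f\|_{\dot B^\ell_{2,1}}&\ls\|f\|^{1/2}\|\Lambda_*^{2\ell}f\|^{1/2}+\|f\|_h\qquad(\ell>0).
\end{align*}
To pass from $j_a$ to $u_a$, note that $u_a=b_a+O(|\tilde U|)$ and $b_a-\bar j_a=O[s+1+s']$.

Finally, consider small data. The local theory for symmetric hyperbolic systems in $B^\varrho_{2,1}$ \cite{BCD,XK1} applies to \eqref{sym} coupled with $\partial_tE=\mathbb Q(j_i-j_e)$, since the coupling has order zero. While the solution is small, \eqref{EI} and \eqref{high} bound its $B^\varrho_{2,1}$ norm by a multiple of the initial norm. So it is global and satisfies \eqref{lip}.\qed

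\begin{rem}\label{const}
For small data in $B^\varrho_{2,1}$ one has $\ve(t)\ls\cE(0)^{1/2}$ for all $t\ge0$, and $\cZ=0$. Lemmas \ref{relax} and \ref{conc} are then not needed, and for $\ell$ in a bounded range the constants in Sect.~4 are uniform. If the norm $\mathcal M_0$ of the data, including $\|\Theta_0\|_{\dot B^{-s}_{2,\infty}}$, is at most one, then \eqref{split} and \eqref{high} give the upper bounds \eqref{main}, in the norms of Theorem \ref{th3}, with constant $C\mathcal M_0$, as in \cite{XK}.
\end{rem}

\noindent\textbf{\emph{The proof of Corollary \ref{cor}.}}
(i) Either condition implies $\cI(r)\ls r^s$. By \eqref{rel} and Theorem \ref{th2}, $\cE\approx t^{-s}$ is then equivalent to $\|\theta\|\gtrsim t^{-s/2}$.

If $\cI(r)\approx r^s$, there is $\delta>0$ such that $\hat\Theta_0$ has norm $\gtrsim r^s$ on $\delta r\le|\xi|\le r$. Taking $r=t^{-1/2}$ gives $\|\Lambda_*^\ell P\theta\|\gtrsim t^{-(s+\ell)/2}$ for all $\ell$. Since $\|Pf\|\ls\|f\|_X$, Theorem \ref{th2} yields all the lower bounds. Conversely, $\|\theta\|\ls\cI(Rt^{-1/2})+R^{-1}t^{-s/2}$. So $\|\theta\|\gtrsim t^{-s/2}$ implies $\cI(r)\gtrsim r^s$, once $R$ is fixed large.

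(ii) Apply Theorem \ref{th2} with the exponent $s_*$. The part of $\theta$ coming from $\Theta_0$ is $o[s_*]$. By convexity,
$$\nu\operatorname{tr}\mathbb T=\sum_a\big(m_an_a|u_a|^2+d\,p_a(n_a|1)\big)+\Big(\frac d2-1\Big)|E|^2\ge\sum_am_an_a|u_a|^2.$$
If $\mathbb M=0$, then $j_a\equiv0$ and the solution is stationary. Since $\cE\to0$, this would force $U_0=0$. Thus the symmetric matrix $\mathbb M$ is nonzero, and $\|\theta\|\approx t^{-s_*/2}$.

(iii) Take $j_{a0}=0$, $E_0=0$ and $\hat\sigma_{a0}=\epsilon|\xi|^{s-d/2}1_{|\xi|\le r_0}$ with $\epsilon>0$ small. Theorem \ref{th3} gives a global solution, and
$$\theta=\epsilon t^{-s'/2}\phi(x/\sqrt t)+o[s],\qquad\hat\phi=|\xi|^{s-d/2}e^{-\kappa|\xi|^2}.$$
Hence $\varphi[\theta]=t^{-(s'+\mu)/2}(A\epsilon^k\phi^k+B\epsilon\Delta\phi)(x/\sqrt t)+o[s+\mu]$, with constants $(A,B)\ne(0,0)$. Both are nonzero only if $k\ge2$. So the leading profile is nonzero for all small $\epsilon$.

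(iv) We have $j_{a0}=u_{a0}+\sigma_{a0}u_{a0}$, and the product lies in $L^1$. So \eqref{Theta} gives $\cI(r)\ls r^s+r^{d/2+1}$, which proves the first claim.

For the second, let $\phi\ne0$ be a real Schwartz function with $\hat\phi=0$ on $|\xi|\le1$. Take $\sigma_{a0}=\epsilon\phi$, $u_{a0}=\epsilon\phi e_1$ and $E_0=0$. These data belong to every $\dot B^{-s}_{2,\infty}$, but
$$\hat\Theta_0=-i\epsilon^2\nu^{-1}(m_e+m_i)\|\phi\|^2\xi_1+O(|\xi|^2).$$
By (i), $\cE(t)\approx t^{-d/2-1}$.\qed

\section{Appendix}
\noindent\textbf{\emph{The proof of Lemma \ref{comp}.}}
Drop the index $a$. After dividing by $m$ and subtracting a constant from $p$, we may assume $m=1$ and $p(0)=0$. Put $j^l=n^lu^l$, and note that $j^l\to0$ in $L^1$.

\underline{\emph{Case 1: bounded densities.}} We use the theorem of Conti, Dolzmann and M\"uller \cite{CDM}. Suppose that $A^l\rightharpoonup A$ and $B^l\rightharpoonup B$ in $L^2(\Omega)$, that $\dv A^l$ and $\operatorname{curl}B^l$ are compact in the dual of $W^{1,\infty}_0(\Omega)$, and that $A^l\cdot B^l$ is equi-integrable. Then $A^l\cdot B^l\rightharpoonup A\cdot B$.

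Apply this in space-time to $A^l=(n^l,j^l)$ and $B^l=(p(n^l),0)$. The first field is divergence free. The curl of the second consists of
$$\nabla p(n^l)=f^l-\partial_tj^l-\dv(n^lu^l\otimes u^l),$$
which has the required compactness. If $n$ is the weak limit of $n^l$, it follows that $\iint(p(n^l)-p(n))(n^l-n)\to0$. As $p$ is strictly increasing, $n^l\to n$ in measure.

\underline{\emph{Case 2: (A2).}} We need Serre's inequality \cite{Se} in an anisotropic form, and we recall his argument. Let $\mathbb A\in L^1(\R^{1+d})$ be a compactly supported field of nonnegative symmetric matrices with $\operatorname{Div}\mathbb A=(a_0,a')\in L^1$. Let $\mathcal C=[-1,1]\times B_R$ and $f=(\det\mathbb A)^{1/d}$. Then
\begin{equation}\label{serre}
(d+1)|\mathcal C|^{\frac1{d+1}}\Big(\iint f\Big)^{\frac d{d+1}}\le\iint\big(|a_0|+R|a'|\big).
\end{equation}
By mollification and Fatou's lemma, we may assume that $\mathbb A$ is smooth and $f\not\equiv0$. The Brenier-McCann theorem \cite{V} gives a convex function $\psi$ with $\nabla\psi\in\mathcal C$ whose Alexandrov Hessian satisfies $\det\nabla^2\psi=|\mathcal C|f/\iint f$ a.e.\ on $\{f>0\}$. The arithmetic-geometric mean inequality gives
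$$\mathbb A:\nabla^2\psi\ge(d+1)\,f\,\Big(|\mathcal C|\Big/\!\iint f\Big)^{\frac1{d+1}}.$$
The distributional Hessian dominates the Alexandrov one, so an integration by parts proves \eqref{serre}.

For $0\le\phi\in C_c^\infty(\Omega)$, apply \eqref{serre} to
$$\mathbb A=\phi\begin{pmatrix}n^l&(j^l)^\top\\ j^l&n^lu^l\otimes u^l+p(n^l)\mathrm{Id}\end{pmatrix},\qquad f=\phi^{1+1/d}(n^l)^{1/d}p(n^l).$$
First, this bounds $(n^l)^{1/d}p(n^l)$ in $L^1_{\rm loc}$. Hence $n^l$, $p(n^l)$ and $H(n^l)$ are locally equi-integrable.

Pass to a subsequence that generates a Young measure, with averages $\langle\cdot\rangle$, and along which $|f^l|$ converges weakly to a measure $\mathfrak m$. In the limit, for every $R>0$,
\begin{align*}
&(d+1)|\mathcal C|^{\frac1{d+1}}\Big(\iint\phi^{1+1/d}\langle n^{1/d}p\rangle\Big)^{\frac d{d+1}}\\
&\qquad\le\iint\big(\langle n\rangle|\partial_t\phi|+R\langle p\rangle|\nabla\phi|\big)+R\iint\phi\,d\mathfrak m.
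\end{align*}
We localize by a blow-up, as in \cite{DST}. Almost every $z_0$ is a Lebesgue point of the three averages and satisfies $\mathfrak m(Q_r(z_0))=O(r^{d+1})$. At such a point take $\phi=\phi_0((z-z_0)/r)$, divide by $r^d$, and let $r\to0$. Then let $\phi_0$ tend to the indicator function of $[-1,1]\times B_1$, with $\iint|\partial_t\phi_0|\to2|B_1|$ and $\iint|\nabla\phi_0|\to2d|B_1|$. We obtain, at $z_0$,
$$(d+1)\big(R\langle n^{1/d}p\rangle\big)^{\frac d{d+1}}\le\langle n\rangle+dR\langle p\rangle.$$

If $\langle n\rangle=0$, the Young measure is a Dirac mass. Otherwise the choice $R=\langle n\rangle/\langle p\rangle$ gives $\langle n^{1/d}p\rangle\le\langle n\rangle^{1/d}\langle p\rangle$. By convexity, $p(n)/n$ is nondecreasing. Chebyshev's inequality for the measure weighted by $n$ therefore gives
$$\langle n^{1+1/d}\rangle\langle p\rangle\le\langle n^{1/d}p\rangle\langle n\rangle.$$
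Thus $\langle n^{1+1/d}\rangle\le\langle n\rangle^{1+1/d}$, and the Young measure is again a Dirac mass. So $n^l$ converges in measure, and Vitali's convergence theorem completes the proof.\qed

\begin{lem}\label{commut}
For $q\ge4$,
$$\|[\Delta_q,f]\nabla g\|\ls\|\nabla f\|_\infty\sum_{|q'-q|\le4}\|\Delta_{q'}g\|+\|\nabla g\|_\infty\sum_{q'\ge q-4}\|\Delta_{q'}f\|.$$
\end{lem}
\begin{proof}
Write $f=f_1+f_2$ with $f_2=\sum_{q'\ge q-4}\Delta_{q'}f$. The commutator with $f_2$ is bounded by $C\|f_2\|\|\nabla g\|_\infty$. The commutator with $f_1$ involves only the blocks of $g$ with $|q'-q|\le4$. By the mean value theorem, $[\Delta_q,f_1]$ has norm at most $C2^{-q}\|\nabla f\|_\infty$ on $L^2$.
\end{proof}

\end{document}
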